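\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathcal D}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title{Monotonicity in the Jack parameter and $e$-positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Majorization inequalities compare two normalized Jack polynomials with the same parameter. They were conjectured by Chen--Sahi and proved by McSwiggen--Sahi. We show that on the positive orthant every normalized Jack polynomial is a decreasing function of the parameter. This orders the monomial, zonal, Schur and elementary means in one chain, and extends the characterizations of dominance and weak dominance to two different parameters. The proof reduces the inequality to Hikita's theorem on the $e$-positivity of unit interval graphs. We also prove an analogue for the Bessel functions of every root system.
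\end{abstract}

\section{Introduction}\label{sec:intro}

The \emph{Jack polynomials} $P_\lambda(x;\tau)$ in $x=(x_1,\dots,x_n)$ connect several classical bases of symmetric polynomials. As $\tau$ runs from $0$ to $\infty$, they pass from the monomials $m_\lambda$ through the zonal polynomials ($\tau=1/2$ and $2$) and the Schur polynomials $s_\lambda$ ($\tau=1$) to the elementary products $e_{\lambda'}$. With $\bm1=(1,\dots,1)$, put
\[
 \Omega_\lambda(x;\tau)=\frac{P_\lambda(x;\tau)}{P_\lambda(\bm1;\tau)} .
\]
For $x\geq0$ this is a mean of the monomials in $x$ of degree $|\lambda|$. Its dependence on $\lambda$ is now well understood. This paper is about its dependence on $\tau$.

\subsection{Symmetric function inequalities}

Our main result is the following.

\begin{thm}\label{thm:1}
Let $\lambda,\mu$ be partitions of length at most $n$, and let $0\leq\sigma\leq\tau\leq\infty$.
\begin{enumerate}
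\item We have
\[
 \frac{P_\lambda(x;\sigma)}{P_\lambda(\bm1;\sigma)}\geq\frac{P_\lambda(x;\tau)}{P_\lambda(\bm1;\tau)},\qquad x\in[0,\infty)^n .
\]
The inequality is strict if $\sigma<\tau$, $\lambda_1-\lambda_n\geq2$, and the $x_i$ are positive and not all equal.
\item Suppose $|\lambda|=|\mu|$. Then $\lambda$ dominates $\mu$ if and only if $\Omega_\lambda(x;\sigma)\geq\Omega_\mu(x;\tau)$ on $[0,\infty)^n$.
\item $\lambda$ weakly dominates $\mu$ if and only if $\Omega_\lambda(x;\sigma)\geq\Omega_\mu(x;\tau)$ on $[1,\infty)^n$.
\end{enumerate}
\end{thm}

If $\lambda_1-\lambda_n\leq1$, then $\Omega_\lambda$ does not depend on $\tau$. At the classical values of the parameter, part (1) reads
\[
 \frac{m_\lambda(x)}{m_\lambda(\bm1)}\geq\Omega_\lambda(x;\tfrac12)\geq\frac{s_\lambda(x)}{s_\lambda(\bm1)}\geq\Omega_\lambda(x;2)\geq\frac{e_{\lambda'}(x)}{e_{\lambda'}(\bm1)} .
\]

\begin{example}
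Let $n=3$ and $M_\nu=m_\nu/m_\nu(\bm1)$. Then
\[
 \Omega_{21}(x;\tau)=\frac{(2\tau+1)M_{21}+\tau M_{111}}{3\tau+1},\qquad
 \Omega_{21}(x;\sigma)-\Omega_{21}(x;\tau)=\frac{(\tau-\sigma)(M_{21}-M_{111})}{(3\sigma+1)(3\tau+1)} .
\]
The difference is non-negative by the AM--GM inequality.
\end{example}

Parts (2) and (3) were known for $\sigma=\tau$. We use that case, in the following form.

\begin{prop}[{McSwiggen--Sahi \cite[Theorems 2.5 and 2.7]{MS}}]\label{prop:MS}
Let $\tau\in[0,\infty]$. If $\lambda$ dominates $\mu$, then $\Omega_\lambda(x;\tau)\geq\Omega_\mu(x;\tau)$ on $[0,\infty)^n$. If $\lambda$ weakly dominates $\mu$, then the same inequality holds on $[1,\infty)^n$.
\end{prop}

For $\tau=0$ the first statement is Muirhead's inequality. For $\tau=\infty$ it is the extension of Newton's inequalities by Cuttler--Greene--Skandera \cite{CGS}, and for $\tau=1$ it is Sra's theorem \cite{Sra}. The second statement for $\tau=1$ is due to Khare--Tao \cite{KT}. Chen and Sahi \cite{CS24,CS25} conjectured both statements for all $\tau$. Their conjectures were developed further in \cite{CKS}, and the first statement was extended to other root systems in \cite{MS2}. A conjecture with two Jack parameters is also announced in \cite{CKS}. We have not compared its exact formulation with Theorem~\ref{thm:1}, and we claim no priority for the question.

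Some cases of part (1) are easy or known. The case $\sigma=0$ follows from Muirhead's inequality, because Jack polynomials are monomial positive. For a one-row partition, $\Omega_\lambda$ is a moment of a Dirichlet average, and such averages are known to decrease in the convex order; see \cite{LP}. In general, part (1) would follow from Proposition~\ref{prop:MS} if $P_\lambda(x;\tau)$ had a non-negative expansion in the $P_\mu(x;\sigma)$. This fails already for $\lambda=(3)$; see Example~\ref{ex:sonine}.

\subsection{Corners and binomial formulas}

We deduce Theorem~\ref{thm:1} from a statement about random polynomials. Let $w=(w_1,\dots,w_n)$ have the \emph{Dirichlet distribution} with parameter $\tau>0$, whose density on the simplex $\{w_i\geq0,\ \sum w_i=1\}$ is proportional to $\prod_i w_i^{\tau-1}$. Define $y=y(x,w)=(y_1,\dots,y_{n-1})$ by
\begin{equation}\label{eq:corner}
 \prod_{j=1}^{n-1}(z-y_j)=\sum_{i=1}^n w_i\prod_{l\neq i}(z-x_l).
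\end{equation}
For real $x$, the $y_j$ are real and interlace the $x_i$. Start from $x^{(n)}=x$ and repeat this step with independent weights, obtaining $x^{(n-1)},\dots,x^{(1)}$. This is the \emph{$\beta$-corners process} with $\beta=2\tau$; see \cite{GM}. For $\beta=1,2,4$ it describes the spectra of the nested corners of a uniformly random real, complex or quaternionic Hermitian matrix with spectrum $x$. We write $\E_\tau$ for its expectation.

\begin{thm}\label{thm:2}
Let $x\in[0,\infty)^n$, and let $d_{mj}$ be non-negative integers for $1\leq j\leq m\leq n$. Then
\[
 \E_\tau\prod_{m=1}^n\prod_{j=1}^m e_j\bigl(x^{(m)}\bigr)^{d_{mj}}
\]
is a non-increasing function of $\tau\in(0,\infty)$.
\end{thm}

By an integral formula of Okounkov--Olshanski, $\Omega_\lambda(x;\tau)$ is one of these moments. Theorem~\ref{thm:2} also applies to each degree of the binomial formula for $\Omega_\lambda(x+\bm1;\tau)$, where it combines with the monotonicity theorem of Chen--Sahi (Corollary~\ref{cor:binomial}).

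The proof is an induction on $n$ along the corners, as in \cite{MS}. The Dirichlet distribution concentrates as $\tau$ grows, so one would like to use Jensen's inequality. But the functions to be averaged are not convex in $w$. We show that they have non-negative coefficients in each of $n-1$ suitably ordered coordinates on the simplex. In each coordinate, \eqref{eq:corner} becomes the independence polynomial of a weighted path in which a single weight varies. The required positivity is then a case of the Stanley--Stembridge conjecture, proved by Hikita \cite{Hik}.

Our results concern evaluation positivity. They do not settle the Macdonald conjecture of \cite{CKS}, or the conjectures on Jack structure constants in \cite{CS24}.

\section{Background}\label{sec:background}

\subsection{Partitions and symmetric polynomials}

We follow the notation of \cite{Mac}. Our $\tau$ is the reciprocal of Macdonald's $\alpha$. A partition $\lambda$ \emph{weakly dominates} $\mu$ if $\lambda_1+\dots+\lambda_k\geq\mu_1+\dots+\mu_k$ for all $k$. It \emph{dominates} $\mu$ if, moreover, $|\lambda|=|\mu|$.

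A symmetric polynomial is \emph{monomial positive} if it is a non-negative combination of the $m_\lambda$. It is \emph{$\tau$-Jack positive} if it is a non-negative combination of the $P_\lambda(x;\tau)$. We need three facts from \cite[Chapter VI]{Mac}.
\begin{itemize}
\item[(J1)] $P_\lambda=m_\lambda+\sum_{\mu}u_{\lambda\mu}(\tau)m_\mu$, summed over the $\mu\neq\lambda$ dominated by $\lambda$. The $u_{\lambda\mu}$ are rational functions of $\tau$ that are finite and non-negative on $[0,\infty]$.
\item[(J2)] For $\tau\in(0,\infty)$, the product $e_jP_\lambda$ is $\tau$-Jack positive (the Pieri rule).
\item[(J3)] In $n$ variables, $P_{\lambda+(1^n)}=e_nP_\lambda$.
\end{itemize}

Given a polynomial $I(u)=1+c_1u+c_2u^2+\cdots$ and a symmetric function $f$, let $f[I]$ be the image of $f$ under the ring homomorphism $e_j\mapsto c_j$. If $I(u)=\prod_{j=1}^m(1+y_ju)$, then $f[I]=f(y_1,\dots,y_m)$.

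\subsection{The integral formula}

For a symmetric polynomial $\Phi$ in $n-1$ variables, set
\[
 (\D_\tau\Phi)(x)=\E_\tau\,\Phi\bigl(y(x,w)\bigr).
\]
By \eqref{eq:corner}, each $e_j(y)$ is a polynomial in $x$ and $w$. Hence $\D_\tau\Phi$ is a symmetric polynomial in $x$. Interlacing shows that $y\geq0$ whenever $x\geq0$, so $\D_\tau$ preserves pointwise inequalities on the orthant.

For $x_1<\dots<x_n$, the Dixon--Anderson change of variables \cite{And} gives the density of $y$ on $\prod_j(x_j,x_{j+1})$ as
\[
 \frac{\Gamma(n\tau)}{\Gamma(\tau)^n}\,
 \frac{\prod_{i<j}(y_j-y_i)}{\prod_{i<j}(x_j-x_i)^{2\tau-1}}\prod_{i,j}|x_i-y_j|^{\tau-1}.
\]
For $\lambda$ of length less than $n$, Okounkov and Olshanski \cite[Section 6]{OO} proved that the integral of $P_\lambda(y;\tau)$ against this density is a constant multiple of $P_\lambda(x;\tau)$. The constant is found by letting $x\to\bm1$.

\begin{prop}[Okounkov--Olshanski]\label{prop:OO}
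Let $\tau\in(0,\infty)$, and let $\lambda$ have length at most $n-1$. Then $\D_\tau$ sends $\Omega_\lambda(y_1,\dots,y_{n-1};\tau)$ to $\Omega_\lambda(x_1,\dots,x_n;\tau)$.
\end{prop}

Applying (J3) and Proposition~\ref{prop:OO} alternately, we obtain, with $\lambda_{n+1}=0$,
\begin{equation}\label{eq:moment}
 \Omega_\lambda(x;\tau)=\E_\tau\prod_{m=1}^n e_m\bigl(x^{(m)}\bigr)^{\lambda_m-\lambda_{m+1}} .
\end{equation}

\subsection{Positivity}

The \emph{chromatic symmetric function} of a finite graph $G$ is
\[
 X_G=\sum_c\prod_{v\in G}u_{c(v)},
\]
summed over the proper colorings $c$ of $G$ by positive integers \cite{St95}. A \emph{unit interval graph} is the intersection graph of a finite list of closed intervals of length one. The following was conjectured by Stanley and Stembridge \cite{SS,St95}. A second proof is given in \cite{GMRWW}.

\begin{prop}[Hikita \cite{Hik}]\label{prop:hikita}
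If $G$ is a unit interval graph, then $X_G$ is a non-negative combination of the $e_\kappa(u_1,u_2,\dots)$.
\end{prop}

\section{Proof of Theorem~\ref{thm:2}}\label{sec:proof}

\subsection{Weighted paths}

The \emph{independence polynomial} of the path with vertex weights $a_1,\dots,a_N$ is
\[
 I(a_1,\dots,a_N)=\sum_S u^{|S|}\prod_{v\in S}a_v ,
\]
summed over the subsets $S\subseteq\{1,\dots,N\}$ with no two consecutive elements. The empty path has $I=1$. Splitting the sum according to whether $v\in S$ gives
\begin{equation}\label{eq:cut}
\begin{aligned}
 I(a_1,\dots,a_N)={}&I(a_1,\dots,a_{v-1})\,I(a_{v+1},\dots,a_N)\\
 &+a_vu\,I(a_1,\dots,a_{v-2})\,I(a_{v+2},\dots,a_N).
\end{aligned}
\end{equation}

The first lemma translates Proposition~\ref{prop:hikita} into a statement about these polynomials. The translation is due to Stanley \cite{St98}.

\begin{lem}\label{lem:path}
For every partition $\kappa$, the polynomial $m_\kappa[I(a_1,\dots,a_N)]$ in $a_1,\dots,a_N$ has non-negative coefficients.
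\end{lem}

\begin{proof}
Write $I=I(a_1,\dots,a_N)$. The dual Cauchy identity \cite[I, (4.2$'$)]{Mac} gives
\[
 \prod_{i\geq1}I\big|_{u=u_i}=\sum_\kappa m_\kappa[I]\,e_\kappa(u_1,u_2,\dots).
\]
Consider the coefficient of $a_1^{d_1}\cdots a_N^{d_N}$ on the left. It enumerates the ways to assign a set of $d_v$ colors to each vertex $v$ so that adjacent vertices receive disjoint sets. It therefore equals $X_G/\prod_vd_v!$, where $G$ is the intersection graph of the list containing $d_v$ copies of the interval $[v,v+1]$ for each $v$. Now apply Proposition~\ref{prop:hikita} and compare the coefficients of $e_\kappa$.
\end{proof}

The second lemma is the classical Stieltjes continued fraction expansion. We include the proof.

\begin{lem}\label{lem:stieltjes}
Let $p\geq0$ and $0\leq r_1<h_1<r_2<h_2<\dots<r_p<h_p$. Then there is a possibly empty sequence of positive numbers $a_1,\dots,a_N$ such that
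\[
 I(a_1,\dots,a_N)=\prod_{i=1}^p(1+h_iu),\qquad I(a_2,\dots,a_N)=\prod_{i=1}^p(1+r_iu).
\]
\end{lem}

\begin{proof}
We use induction on the number of nonzero terms among the $r_i$ and $h_i$. For $p=0$, take $N=0$.

For $p\geq1$, put $a_1=\sum_i(h_i-r_i)>0$. The polynomial
\[
 \frac1{a_1}\Bigl(\prod_i(z-r_i)-\prod_i(z-h_i)\Bigr)
\]
is monic of degree $p-1$, and its values at $r_1,\dots,r_p$ alternate in sign. So its roots satisfy $c_i\in(r_i,r_{i+1})$ for $1\leq i<p$, and
\[
 \prod_{i=1}^p(1+h_iu)=\prod_{i=1}^p(1+r_iu)+a_1u\prod_{i=1}^{p-1}(1+c_iu).
\]
If $r_1>0$, apply the induction hypothesis to $0<r_1<c_1<\dots<c_{p-1}<r_p$, with $0$ as the first term. If $r_1=0$, apply it to $c_1<r_2<\dots<c_{p-1}<r_p$. In either case we obtain $a_2,\dots,a_N$ with
\[
 I(a_2,\dots,a_N)=\prod_i(1+r_iu),\qquad I(a_3,\dots,a_N)=\prod_i(1+c_iu).
\]
Equation \eqref{eq:cut} with $v=1$ completes the induction.
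\end{proof}

\subsection{One corner}

Parametrize the simplex by $b_1,\dots,b_{n-1}\in[0,1]$, setting $b_n=1$ and
\begin{equation}\label{eq:stick}
 w_i=b_i\prod_{l<i}(1-b_l).
\end{equation}
The next lemma is the main step. It matters that the weight of the \emph{smallest} $x_i$ is split off first.

\begin{lem}\label{lem:key}
Let $0\leq x_1<\dots<x_n$, and let $\Phi$ be a monomial positive symmetric polynomial in $n-1$ variables. Fix $k\in\{1,\dots,n-1\}$, and fix $b_i\in[0,1]$ for all $i\neq k$. Then $\Phi(y(x,w))$ is a polynomial in $b_k$ with non-negative coefficients.
\end{lem}

\begin{proof}
The function $\Phi(y(x,w))$ is a polynomial in $b_1,\dots,b_{n-1}$. We show that all its derivatives in $b_k$ are non-negative at each point of $(0,1)^{n-1}$. By continuity they are then non-negative at $b_k=0$, which is the assertion.

Fix such a point, so that all $w_i>0$. Let $\chi(z)=\prod_i(z-x_i)$. The polynomial \eqref{eq:corner} equals $\chi(z)G(z)$, where $G(z)=\sum_iw_i/(z-x_i)$. Its roots satisfy $x_j<y_j<x_{j+1}$. By \eqref{eq:stick},
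\begin{equation}\label{eq:G}
 G(z)=\sum_{i<k}\frac{w_i}{z-x_i}+\rho\Bigl(\frac{b_k}{z-x_k}+(1-b_k)H(z)\Bigr),
 \qquad H(z)=\sum_{j>k}\frac{v_j}{z-x_j}.
\end{equation}
Here $\rho=\prod_{l<k}(1-b_l)>0$, and the $v_j$ are positive with sum $1$. The numbers $\rho$, $v_j$ and $w_1,\dots,w_{k-1}$ do not depend on $b_k$. Thus $G$ is affine in $b_k$, with derivative
\[
 \dot G(z)=\rho\Bigl(\frac1{z-x_k}-H(z)\Bigr).
\]
This function is $O(z^{-2})$ at infinity and has no poles at $x_1,\dots,x_{k-1}$. Hence
\[
 \chi(z)\dot G(z)=-\varphi(z)\prod_{i<k}(z-x_i)
\]
for a polynomial $\varphi$ of degree at most $n-k-1$.

Next we locate the roots of $\varphi$. Let $k\leq j\leq n-1$. Then $G(y_j)=0$ and $y_j>x_i$ for all $i\leq k$, so \eqref{eq:G} forces $H(y_j)<0$. Therefore $\dot G(y_j)>0$. Since $\chi(y_j)$ has sign $(-1)^{n-j}$, the number $\varphi(y_j)$ has sign $(-1)^{n-1-j}$. It follows that
\[
 \varphi(z)=\gamma\prod_{j=k}^{n-2}(z-c_j),\qquad \gamma>0,\quad y_j<c_j<y_{j+1}.
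\]

Now replace $b_k$ by $b_k+s$. The polynomial \eqref{eq:corner} becomes $\chi G+s\chi\dot G$. Substituting $z=-1/u$ and multiplying by $(-u)^{n-1}$, we see that the new value of $\prod_j(1+y_ju)$ is
\begin{equation}\label{eq:pencil}
 I_s(u)=\prod_{i<k}(1+y_iu)\prod_{j=k}^{n-1}(1+y_ju)
 +\gamma s\,u\prod_{i<k}(1+x_iu)\prod_{j=k}^{n-2}(1+c_ju).
\end{equation}
Apply Lemma~\ref{lem:stieltjes} to the two chains
\[
 x_1<y_1<\dots<x_{k-1}<y_{k-1}
 \qquad\text{and}\qquad
 0<y_k<c_k<\dots<c_{n-2}<y_{n-1},
\]
where the first term of the second chain is $0$. Call the resulting weights $a_1,\dots,a_N$ and $a'_1,\dots,a'_{N'}$. They are positive and do not depend on $s$. Comparing \eqref{eq:pencil} with \eqref{eq:cut} gives
\[
 I_s=I(a_N,\dots,a_1,\ \gamma s,\ a'_1,\dots,a'_{N'}).
\]
By Lemma~\ref{lem:path}, every $m_\kappa[I_s]$ is a polynomial in $s$ with non-negative coefficients. The value of $\Phi$ at the new point is a non-negative combination of the $m_\kappa[I_s]$. So all its derivatives at $s=0$ are non-negative.
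\end{proof}

\begin{prop}\label{prop:onestep}
Let $\Phi$ be a monomial positive symmetric polynomial in $n-1$ variables, and let $0<\sigma\leq\tau<\infty$. Then $\D_\sigma\Phi\geq\D_\tau\Phi$ on $[0,\infty)^n$.
\end{prop}

\begin{proof}
By symmetry and continuity we may assume $0\leq x_1<\dots<x_n$. Under the Dirichlet distribution, the coordinates $b_1,\dots,b_{n-1}$ are independent, and $b_k$ has the beta distribution with parameters $\tau$ and $(n-k)\tau$. Its moments are
\[
 \E_\tau\,b_k^{\,j}=\prod_{i=0}^{j-1}\frac{\tau+i}{(n-k+1)\tau+i}.
\]
Each factor is positive and non-increasing in $\tau$.

Change the parameter from $\tau$ to $\sigma$ in the laws of $b_1,\dots,b_{n-1}$, one at a time. At the $k$th step, condition on the other coordinates. By Lemma~\ref{lem:key}, the conditional expectation of $\Phi(y)$ is a non-negative combination of the moments of $b_k$, so it does not decrease.
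\end{proof}

\subsection{All corners}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
Let $\Phi_m=\prod_{j\leq m}e_j^{d_{mj}}$, a polynomial in $m$ variables. Define
\[
 F_1^\tau=\Phi_1,\qquad F_m^\tau=\Phi_m\cdot\D_\tau F_{m-1}^\tau\quad(2\leq m\leq n).
\]
The moment in the theorem is $F_n^\tau(x)$.

Fix $0<\sigma\leq\tau<\infty$. By Proposition~\ref{prop:OO} and (J2), each $F_m^\sigma$ is $\sigma$-Jack positive. By (J1), it is therefore monomial positive.

We claim that $F_m^\tau\leq F_m^\sigma$ on $[0,\infty)^m$. This is trivial for $m=1$. If it holds for $m-1$, then on $[0,\infty)^m$
\[
 \D_\tau F_{m-1}^\tau\leq\D_\tau F_{m-1}^\sigma\leq\D_\sigma F_{m-1}^\sigma .
\]
The first inequality holds because $\D_\tau$ preserves order, and the second is Proposition~\ref{prop:onestep}. Multiplying by $\Phi_m\geq0$ proves the claim for $m$.
\end{proof}

\section{Symmetric function inequalities}\label{sec:ineq}

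\subsection{Jack polynomials}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
(1) For $0<\sigma\leq\tau<\infty$, the inequality follows from \eqref{eq:moment} and Theorem~\ref{thm:2}. It extends to the endpoints by (J1).

For strictness, suppose that $\lambda_1-\lambda_n\geq2$ and that the $x_i$ are positive and not all equal. The polynomial $e_{\lambda'}/e_{\lambda'}(\bm1)$ is a convex combination of the $m_\nu/m_\nu(\bm1)$, where $\nu$ has length at most $n$ and is dominated by $\lambda$. Every such $\nu$ occurs, by the Gale--Ryser theorem, and there is one with $\nu\neq\lambda$. The strict form of Muirhead's inequality now gives $\Omega_\lambda(x;0)>\Omega_\lambda(x;\infty)$. Thus $\tau\mapsto\Omega_\lambda(x;\tau)$ is a non-constant, non-increasing rational function, so it is strictly decreasing.

(2) and (3) Under the respective hypotheses, part (1) and Proposition~\ref{prop:MS} give
\[
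 \Omega_\lambda(x;\sigma)\geq\Omega_\lambda(x;\tau)\geq\Omega_\mu(x;\tau)
\]
on the stated domain. For the converses, take $x=(z,\dots,z,1,\dots,1)$ with $k$ entries equal to $z$. By (J1), the two sides are polynomials in $z$ with positive leading coefficients, of degrees $\lambda_1+\dots+\lambda_k$ and $\mu_1+\dots+\mu_k$. Letting $z\to\infty$ shows that $\lambda$ weakly dominates $\mu$.
\end{proof}

\begin{example}\label{ex:sonine}
Let $n\geq3$. The coefficient of $u^3$ in $\prod_i(1-x_iu)^{-\tau}$ is a positive multiple of $P_{(3)}(x;\tau)$. Expand this product by the Cauchy identity for the parameter $\sigma$, specializing all power sums of the second alphabet to $\tau/\sigma$. The coefficient of $P_{(1,1,1)}(x;\sigma)$ is then a positive multiple of $\binom{\tau/\sigma}{3}$, which is negative for $\sigma<\tau<2\sigma$. So the inequality of Theorem~\ref{thm:1} holds even where $P_\lambda(x;\tau)$ is not $\sigma$-Jack positive.
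\end{example}

The binomial formula of \cite{OO} states that the degree $d$ part of $\Omega_\lambda(x+\bm1;\tau)$ is
\[
 B_{\lambda,d}(x;\tau)=\sum_{|\nu|=d}\binom\lambda\nu_\tau\Omega_\nu(x;\tau).
\]
Chen and Sahi \cite[Theorem 2]{CS25} proved that $\binom\lambda\nu_\tau\geq\binom\mu\nu_\tau$ for $\tau>0$ whenever $\lambda$ contains $\mu$. After summing over each degree, the parameter can vary as well.

\begin{cor}\label{cor:binomial}
If $\lambda\supseteq\mu$ and $0<\sigma\leq\tau<\infty$, then $B_{\lambda,d}(x;\sigma)\geq B_{\mu,d}(x;\tau)$ for all $d\geq0$ and all $x\in[0,\infty)^n$.
\end{cor}

\begin{proof}
The construction \eqref{eq:corner} commutes with the substitution $x\mapsto tx+\bm1$. Hence \eqref{eq:moment} gives
\[
 \sum_d t^dB_{\lambda,d}(x;\tau)=\E_\tau\prod_{m=1}^n\Bigl(\sum_{j=0}^m t^je_j\bigl(x^{(m)}\bigr)\Bigr)^{\lambda_m-\lambda_{m+1}} .
\]
Each coefficient on the right is a sum of moments covered by Theorem~\ref{thm:2}. So $B_{\lambda,d}(x;\sigma)\geq B_{\lambda,d}(x;\tau)$. The theorem of Chen and Sahi gives $B_{\lambda,d}(x;\tau)\geq B_{\mu,d}(x;\tau)$.
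\end{proof}

\subsection{Other root systems}

Scaling limits of Jack polynomials are the Bessel functions of type $A$. At this level there is a stronger statement, valid for every root system and with a shorter proof.

Let $R$ be a reduced root system in a Euclidean space, with reflection group $W$ and a $W$-invariant multiplicity $k\geq0$. The \emph{Dunkl kernel} $E_k(x,y)$ is the entire function with $E_k(0,y)=1$ that satisfies
\begin{equation}\label{eq:dunkl}
 \partial_\xi E_k(x,y)+\sum_{\alpha\in R_+}k_\alpha\langle\alpha,\xi\rangle\frac{E_k(x,y)-E_k(s_\alpha x,y)}{\langle\alpha,x\rangle}=\langle\xi,y\rangle E_k(x,y)
\end{equation}
for all $\xi$, where $\partial_\xi$ acts on $x$. It satisfies $E_k(gx,gy)=E_k(x,y)$ for $g\in W$ \cite{Dun}. The \emph{Bessel function} is
\[
 J_k(x,y)=\frac1{|W|}\sum_{g\in W}E_k(x,gy).
\]
By R\"osler's theorem \cite{Ros}, $J_k(x,y)=\int e^{\langle y,z\rangle}\,d\mu_{k,x}(z)$ for a unique compactly supported probability measure $\mu_{k,x}$.

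\begin{thm}\label{thm:3}
For every convex function $f$, the integral $\int f\,d\mu_{\tau k,x}$ is non-increasing in $\tau>0$. In particular, $J_{\tau k}(x,y)$ is non-increasing in $\tau$ for all real $x$ and $y$.
\end{thm}

The recursion in the proof is Dunkl's. See \cite{JJLW} for recent work on these measures by means of reflection chains.

\begin{proof}
Let $(g_r)_{r\geq0}$ be the random walk on $W$ that jumps from $g$ to $s_\alpha g$ at rate $k_\alpha$, for $\alpha\in R_+$. Let $L$ be its generator, and put $V(g)=\langle x,gy\rangle$. Write $E_{\tau k}(tx,gy)=\sum_mt^mf_m(g)$. Taking $\xi=x$ in \eqref{eq:dunkl} at the point $tx$ gives
\[
 f_0=1,\qquad (m-\tau L)f_m=Vf_{m-1}\quad(m\geq1).
\]

Let $X=\int_0^\infty e^{-r}V(g_{\tau r})\,dr$, and let $\theta_s$ denote the shift of the walk by time $s$. The fundamental theorem of calculus gives
\[
 \frac{X^m}{m!}=\int_0^\infty e^{-mr}V(g_{\tau r})\frac{(X\circ\theta_{\tau r})^{m-1}}{(m-1)!}\,dr .
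\]
By the Markov property, the functions $g\mapsto\E[X^m\mid g_0=g]/m!$ satisfy the same recursion as the $f_m$. They are therefore equal to the $f_m$.

Now start the walk from the uniform distribution, which is stationary. Summing over $m$ shows that $\mu_{\tau k,x}$ is the law of
\[
 Z_\tau=\int_0^\infty\tau^{-1}e^{-r/\tau}\,g_r^{-1}x\,dr .
\]
For $\sigma<\tau$ we have
\[
 \frac1{1+\tau p}=\frac1{1+\sigma p}\Bigl(\frac\sigma\tau+\Bigl(1-\frac\sigma\tau\Bigr)\frac1{1+\tau p}\Bigr).
\]
Read as an identity of Laplace transforms, this says that the exponential law of mean $\tau$ is the convolution of the exponential law of mean $\sigma$ with a probability measure $\pi$ on $[0,\infty)$. Hence
\[
 Z_\tau=\int Z_\sigma\circ\theta_s\,d\pi(s).
\]
By stationarity, each $Z_\sigma\circ\theta_s$ has the law of $Z_\sigma$. Jensen's inequality gives $\E f(Z_\tau)\leq\E f(Z_\sigma)$.
\end{proof}

Theorems~\ref{thm:1} and~\ref{thm:3} suggest a common extension, which we have not proved.

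\begin{conj}
Let $R$ be a reduced crystallographic root system, let $k\geq0$, and let $\lambda$ be a dominant weight. For real $y$, the normalized Heckman--Opdam polynomial $P_\lambda(e^y;\tau k)/P_\lambda(1;\tau k)$ is non-increasing in $\tau\geq0$.
\end{conj}

\end{document}
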